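# An exact formula for the theta height and its comparison with the Faltings height

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the level $r$ theta height of a principally polarized abelian variety through its Faltings height and the Gaussian sums of its period lattices. The formula has no error term unless $r$ is a power of 2, and then the error is at most $g\log r/(r^2-1)$. This replaces the lower constant in the Bost–David–Pazuki comparison, of size $-\frac g2r^{2g}\log r$, by a constant linear in $g$. The new constant is optimal for $r=2$ and for every even $r$ that is not a power of 2. We also improve the upper constant and determine its order of growth.

## 1. Introduction

Let $A$ be an abelian variety of dimension $g\ge1$ over a number field $K$ of degree $d$, with a symmetric line bundle $L$ defining a principal polarization. We enlarge $K$ freely. Let $r\ge2$ be even. We use the normalizations of [P]:

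- $h_F$ is the stable Faltings height, for the metric $\|\alpha\|^2=(2\pi)^{-g}\left|\int\alpha\wedge\bar\alpha\right|$.
- $h_\Theta$ is the Weil height, with $\ell^2$ norms at infinity, of the projective point given by the theta constants $\theta_m(\tau,0)$, $m\in\{0,\frac1r,\dots,\frac{r-1}r\}^{2g}$.
- For $\sigma:K\to\mathbb C$, $\tau_\sigma$ is a period matrix of $A_\sigma$ in Siegel's fundamental domain $\mathfrak F_g$.

Put
$$h=h_F+\frac g2\log2\pi,\qquad \Delta_r(A)=h_\Theta-\frac12h_F-\frac1{4d}\sum_\sigma\log\det\operatorname{Im}\tau_\sigma .$$
By a theorem of Bost, $h\ge0$.

### Previous results

Following ideas of Bost and David, Pazuki [P, Theorem 1.1] proved
$$\frac g4\log4\pi-\frac g2r^{2g}\log r\le\Delta_r(A)\le g\log r+\frac g4\log4\pi+\frac g2\log\Big(2+\frac{2}{3^{1/4}}2^{g^3/4}\Big).$$
I know of no later improvement of the lower bound.

Autissier's estimate for the theta function [A2, Proposition 8.1], inserted in Pazuki's proof, replaces the last term of the upper bound by $\log c_g$. Here $c_g=\frac{g+2}2$ for $g\le3$, and $c_g=\frac{g+2}2\big(\frac{g+2}{\pi\sqrt3}\big)^{g/2}$ for $g\ge4$. This gives
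$$\Delta_r(A)\le g\log r+\tfrac g2\log g+O(g).\tag{1}$$

For the heights alone, [P, Corollary 1.3] gives
$$|h_\Theta-\tfrac12h_F|\le6r^{2g}\log(r^{2g})\log(\max(h_\Theta,1)+2).$$
Combining (1) with Autissier's matrix lemma [A1] improves one side of this to
$$h_\Theta-\tfrac12h_F\le g\log r+\tfrac g4\log(1+h/g)+O(g\log2g).\tag{2}$$

### New results

For $\tau=X+iY$ in Siegel space, give $\Lambda_\tau=\mathbb Z^g+\tau\mathbb Z^g$ the norm $|z|^2={}^t\bar zY^{-1}z$. Put
$$Z_\tau(t)=\sum_{\lambda\in\Lambda_\tau}e^{-\pi t|\lambda|^2},\qquad 
b_r=\begin{cases}\dfrac{\log r}{r^2-1}&\text{if $r$ is a power of 2},\\[1mm]0&\text{otherwise.}\end{cases}$$

**Theorem 1.** *We have*
$$h_\Theta=\frac h2+g\log r+\frac1{2d}\sum_\sigma\log Z_{\tau_\sigma}(r^2/2)-\beta_r(A),\qquad 0\le\beta_r(A)\le g\,b_r .$$
*Moreover $\beta_r(A)=0$ if $A$ has good ordinary reduction at all places above 2.*

**Theorem 2.**

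*(a) We have*
$$\Delta_r(A)\ge\frac g4\log(4\pi r^2)-g\,b_r.$$
*If $r=2$, or if $r$ is not a power of 2, the right side equals $\inf_A\Delta_r(A)$, in every dimension $g$. If $r\geq4$ is a power of 2, the infimum is at most $\frac g4\log(4\pi r^2)-\frac{4g\log2}{3r^2}$.*

*(b) We have*
$$\Delta_r(A)\le g\log r+\frac g4\log(2g+6)+g\min\Big\{\frac14\log\Big(1+\frac{2g+6}{\pi r^2}\Big),\ \log\big(15\log(2g)+30\big)\Big\}.$$

*(c) There is an absolute constant $C$ such that $\sup_A\Delta_r(A)\ge g\log r+\frac g8\log g-Cg$.*

Part (b) halves the coefficient of $g\log g$ in (1), and part (c) shows that a term of this order is necessary. For $g=2$ and $r=4$, the known interval for $\Delta_r$ shrinks from $[-353.7,\,4.74]$ to $[2.46,\,4.02]$.

The term $g\log g$ comes only from $\det\operatorname{Im}\tau$. It disappears when the heights are compared directly.

**Theorem 3.** *We have*
$$-g\,b_r\le h_\Theta-\frac h2-g\log r\le\frac g4\log\Big(1+\frac{50h+120g}{g\,r^2}\Big).$$
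*For all $g$ and $r$, there are $A$ of arbitrarily large height for which the upper bound is attained to within $g$.*

Two questions remain open. I do not determine the exact infimum in Theorem 2(a) for $r=4,8,16,\dots$. The true coefficient of $g\log g$ in the supremum is only located between $1/8$ and $1/4$.

The global framework is that of Bost, David and Pazuki. The main new ingredient is Proposition 5, a $p$-adic lower bound for theta values at torsion points.

## 2. Gaussian sums

Let $N$ be a Euclidean lattice of rank $n$. Write $\operatorname{cov}N$ for its covolume, with $\operatorname{cov}0=1$, and put $Z_N(t)=\sum_{\lambda\in N}e^{-\pi t|\lambda|^2}$. Poisson's formula reads
$$\sum_{\lambda\in N}e^{-\pi t|z+\lambda|^2}=\frac{t^{-n/2}}{\operatorname{cov}N}\sum_{\lambda\in N^*}e^{-\pi|\lambda|^2/t}e^{2\pi i\langle z,\lambda\rangle}.\tag{3}$$
It has two standard consequences.

- **(G1)** The left side of (3) is largest at $z=0$. Hence $Z_N\le Z_WZ_{N/W}$ for a primitive sublattice $W$, where $N/W$ has the quotient metric.
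- **(G2)** The function $t^{n/2}Z_N(t)$ is nondecreasing and is at least $1/\operatorname{cov}N$.

A *symplectic lattice* is a lattice $\Lambda$ of rank $2g$, in a Hermitian space of dimension $g$, on which $\omega(z,w)=\langle iz,w\rangle$ is integral and unimodular. The lattice $\Lambda_\tau$ is symplectic, with $\omega(a+\tau b,m+\tau n)=a\cdot n-b\cdot m$.

A symplectic lattice has covolume 1 and dual lattice $i\Lambda$. Writing $Z=Z_\Lambda$, we get from (3)
$$\rho_t(z):=\sum_{\lambda\in\Lambda}e^{-\pi t|z+\lambda|^2}=t^{-g}\sum_{\lambda\in\Lambda}e^{-\pi|\lambda|^2/t}e^{2\pi i\omega(z,\lambda)},\qquad Z(1/t)=t^gZ(t).\tag{4}$$

On $A_\tau=\mathbb C^g/\Lambda_\tau$, with its Haar probability measure, define
$$u(z)=(2^g\det Y)^{1/2}e^{-2\pi Y^{-1}[\operatorname{Im}z]}\,|\theta(\tau,z)|^2,$$
where $S[x]={}^txSx$.

**Lemma 4.** *We have $\int u=1$. For even $r$,*
$$\sum_{e\in A_\tau[r]}u(z+e)=2^g\rho_{2/r^2}(rz).$$
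*In particular $\sum_{e\in A_\tau[r]}u(e)=r^{2g}Z_\tau(r^2/2)$.*

*Proof.* We recall the classical Fourier expansion of $u$. For $z=a+\tau b$ with $a,b\in\mathbb R^g$,
$$u(z)=(2^g\det Y)^{1/2}\sum_{k,l\in\mathbb Z^g}\exp\big(\pi i\tau[k+b]-\pi i\bar\tau[l+b]+2\pi i(k-l)\cdot a\big).$$
With $n=k-l$ and $w=l+b+n/2$, the exponent is
$$-2\pi Y[w]-\tfrac\pi2Y[n]+2\pi i\,w\cdot Xn+2\pi i\,n\cdot a.$$
Apply Poisson summation in $l$ and use $|m+\tau n|^2=Y^{-1}[m+Xn]+Y[n]$. This gives
$$u(z)=\sum_{\lambda=m+\tau n\in\Lambda_\tau}(-1)^{m\cdot n}e^{-\pi|\lambda|^2/2}e^{2\pi i\omega(z,\lambda)}.$$
The constant term is 1. Averaging over $A_\tau[r]$ keeps exactly the terms with $\lambda\in r\Lambda_\tau$. Their signs are $+1$ because $r$ is even. Now apply (4). ∎

## 3. Theta values at torsion points over $p$-adic fields

Normalize the absolute value of $\mathbb C_p$ by $|p|=1/p$. Let $\mathcal O$ be its valuation ring and $\mathfrak m$ the maximal ideal.

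**Proposition 5.** *Let $(A,L)$ be principally polarized of dimension $g$ over a finite extension of $\mathbb Q_p$, with $L$ symmetric and rigidified. Give $L$ its canonical metric, and let $\theta\neq0$ be a global section. There is $a\in A[2]$ such that, for every $n\ge2$,*
$$\max_{e\in A[n]}\|\theta\|(a+e)\ \ge\ |n|^{g/(n^2-1)}\sup_{A(\mathbb C_p)}\|\theta\|.$$
*If $p=2$ and $A$ has good ordinary reduction, then $\max_{A[2]}\|\theta\|=\sup\|\theta\|$.*

We will show that the reduction of $\theta^{n^2-1}$ is nonzero on the $n$-torsion scheme. Passing from this scheme to its points loses a factor of at most $|n|^g$.

The first lemma is in the spirit of Hacon's work on theta divisors in characteristic $p$ [H].

**Lemma 6.** *Let $\varphi:B\to B'$ be an isogeny over an algebraically closed field of any characteristic. Let $M$ and $M'$ define principal polarizations on $B$ and $B'$. Assume that $\varphi^*M'$ is algebraically equivalent to $M^{m}$. If $0\ne\eta\in H^0(B,M)$, then $\eta^{m-1}$ has nonzero restriction to the scheme $\ker\varphi$.*

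*Proof.* The bundle $N=\varphi^*M'\otimes M^{1-m}$ defines a principal polarization. Multiplication by $\eta^{m-1}$ is a nonzero map $s:N\to\varphi^*M'$.

The morphism $\varphi$ is finite and flat, and both canonical bundles are trivial. So $\varphi^*M'\cong\varphi^!M'$. By duality, $s$ corresponds to a nonzero map
$$w:\ \varphi_*N\xrightarrow{\ \varphi_*s\ }\varphi_*\varphi^!M'\xrightarrow{\ \mathrm{Tr}\ }M'.$$

For every $P\in\operatorname{Pic}^0(B')$, both $\varphi_*N\otimes P$ and $M'\otimes P$ have $h^0=1$ and no higher cohomology. The Fourier–Mukai transforms of $\varphi_*N$ and $M'$ are therefore line bundles, whose fibres are these spaces of sections. The transform is an equivalence of derived categories [Mu, Theorem 2.2], so the transform of $w$ is nonzero. Hence $H^0(w\otimes P)$ is bijective for general $P$.

The divisors of the bundles $M'\otimes P$ are the translates of one divisor. So for general $P$, the nonzero sections of $M'\otimes P$ do not vanish at $0$. It follows that $w$ is nonzero on the fibre at $0$. That fibre map factors through the fibre of $\varphi_*s$ at $0$, which is $s|_{\ker\varphi}$. ∎

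The second lemma uses a determinant argument for complete intersections that goes back to Tate.

**Lemma 7.** *Let $\mathcal G$ be an extension of an abelian scheme by a torus, of total relative dimension $g$, over the integers $\mathcal O_F$ of a finite extension $F/\mathbb Q_p$. Write $H=\mathcal G[n]_{\mathcal O}=\operatorname{Spec}R$. If $\phi\in R\setminus\mathfrak mR$, then $\max_{e\in H(\mathcal O)}|\phi(e)|\ge|n|^g$.*

*Proof.* The scheme $H$ is finite and flat with étale generic fibre. So $R$ embeds in the ring of functions on $H(\mathcal O)$.

The identity component of $\mathcal G[n]$ has ring $R_0=\mathcal O_F[[x_1,\dots,x_g]]/(F_1,\dots,F_g)$, where $(F_i)$ is multiplication by $n$ in the formal group. Write $F_i=\sum_ja_{ij}x_j$. The matrix $(a_{ij}(0))$ is $nI_g$.

By Cramer's rule, $D=\det(a_{ij})$ satisfies $x_jD=0$ in $R_0$ for all $j$. Extend $D$ by zero to the other components. It takes the value $n^g$ at the origin and $0$ at every other point of $H(\mathcal O)$. By translation, $n^g\mathbf 1_e\in R$ for every $e\in H(\mathcal O)$.

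If $|\phi(e)|<|n|^g$ for all $e$, then $\phi=\sum_e(\phi(e)/n^g)\,n^g\mathbf 1_e$ lies in $\mathfrak mR$, a contradiction. ∎

*Proof of Proposition 5.* We may assume that $A$ has split semistable reduction. We use the following facts on uniformization, from [BL] and [FRSS]. They are collected, together with the formula for the metric, in [dJS2, §§2–4].

- There is an extension $0\to\mathcal T\to\mathcal G\xrightarrow{q}\mathcal B\to0$ of an abelian scheme by a split torus with character group $\mathsf X$. There is a homomorphism $\operatorname{val}:\mathcal G(\mathbb C_p)\to\operatorname{Hom}(\mathsf X,\mathbb R)$ with kernel $\mathcal G(\mathcal O)$. We have $A(\mathbb C_p)=\mathcal G(\mathbb C_p)/\Gamma$, and $\operatorname{val}$ identifies $\Gamma$ with a full lattice.
- The polarization gives an inner product $[\ ,\ ]$ on $\operatorname{Hom}(\mathsf X,\mathbb R)$ that identifies $\Gamma$ with $\mathsf X$.
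- The pullback of $L$ is $q^*M$, where $M$ defines a principal polarization on $\mathcal B$. The canonical metric is the model metric multiplied by $e^{-c\circ\operatorname{val}}$, where $c(\nu)=\frac12[\nu,\nu]+[\nu,\kappa]$. Since $L$ is symmetric, $2\kappa\in\Gamma$.
- The pullback of $\theta$ has a Fourier expansion $f=\sum_{\gamma\in\Gamma}q^*\eta_\gamma\otimes\epsilon_\gamma$. Here $\eta_\gamma$ is a section of $M\otimes P_\gamma$ on the generic fibre, with $P_\gamma\in\operatorname{Pic}^0(\mathcal B)$. The section $\epsilon_\gamma$ trivializes $q^*P_\gamma^{-1}$ over $\mathcal G$ and has norm $e^{-[\gamma,\operatorname{val}]}$. The sup norms satisfy $\|\eta_\gamma\|=\|\eta_0\|e^{-c(\gamma)}$. On a fibre of $\operatorname{val}$, the sup norm of $f$ is the largest sup norm of a term.

On the fibre $\operatorname{val}=\nu$, the term of index $\gamma$ therefore has canonical sup norm
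$$C_0\exp\big(-\tfrac12[\nu+\gamma+\kappa,\ \nu+\gamma+\kappa]\big),\qquad\text{where } C_0=\sup\|\theta\|.\tag{5}$$

Since $\mathcal G(\mathbb C_p)$ is divisible, some $a\in A[2]$ has $\operatorname{val}(a)\equiv\kappa\pmod\Gamma$. Replace $(L,\theta)$ by its pullback under translation by $a$. This replaces $\|\theta\|$ by a constant multiple of $\|\theta\|(a+\cdot)$. By (5), the new $\kappa$ lies in $\Gamma$. Scale $\theta$ so that $C_0=\|\eta_{-\kappa}\|=1$.

By (5) with $\nu=0$, all the other $\|\eta_\gamma\|$ are less than 1, and they tend to 0. So $f$ is an integral section on the formal completion of $\mathcal G$. Up to the trivialization $\epsilon_{-\kappa}$, its reduction is $q^*\eta$, where $\eta$ is a nonzero section of a principal polarization on the special fibre $\bar B$.

Let $H=\mathcal G[n]_{\mathcal O}=\operatorname{Spec}R$. The ring $R$ is semilocal, so we may trivialize $q^*M$ on $H$ and regard $f|_H$ as an element of $R$. Lemma 6, with $\varphi=[n]$ and $m=n^2$, shows that $\eta^{n^2-1}\ne0$ on $\bar B[n]$. The map $\mathcal G[n]\to\mathcal B[n]$ is faithfully flat. Hence $(f|_H)^{n^2-1}\notin\mathfrak mR$.

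Lemma 7 now gives $e\in H(\mathcal O)$ with $|f(e)|^{n^2-1}\ge|n|^g$. Since $c(0)=0$, the number $|f(e)|$ is the value of $\|\theta\|$ at the image of $e$ in $A[n]$. This proves the first assertion.

Now let $p=2$ and assume good ordinary reduction. The Verschiebung $\bar B\to\bar B^{(1/2)}$ satisfies the hypothesis of Lemma 6 with $m=2$. Its kernel is reduced and lies in $\bar B[2]$. So $\eta$ is nonzero at some point of $\bar B[2]$. This point lifts to $A[2]$ by flatness, which proves the second assertion. ∎

## 4. Proof of Theorem 1

Rigidify $L$, give it the canonical metric at every place, and fix $0\ne\theta\in H^0(A,L)$. For an embedding $\sigma:K\to\mathbb C_p$, put
$$S_\sigma=\max_{e\in A[r]}\|\theta\|_\sigma(e),\qquad N_\sigma=\sup\|\theta\|_\sigma.$$
For an embedding $\sigma:K\to\mathbb C$, put
$$S_\sigma^2=\sum_{e\in A[r]}\|\theta\|_\sigma^2(e),\qquad N_\sigma^2=\int\|\theta\|_\sigma^2.$$
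Summing over the embeddings into $\mathbb C$ and into all the $\mathbb C_p$, we have
$$h_\Theta=\frac1d\sum_\sigma\log S_\sigma,\qquad \frac h2=\frac1d\sum_\sigma\log N_\sigma.\tag{6}$$
Both identities restate known results, as follows.

The theta coordinates are the values at $0$ of sections $\varphi_x(\theta)$ of $L^{r^2}$, indexed by representatives $x$ of $A[r^2]/A[r]$. These sections are obtained from $t_x^*[r]^*\theta$ through isomorphisms that are isometric at every place [P, §2.3 and Proposition 5.1]. So the coordinates have absolute values $\|\theta\|_\sigma(rx)$, and $rx$ runs through $A[r]$. This is the first identity.

The second identity is Moret-Bailly's key formula, in the form given by Bost ([MB1], [B1, §4]; see [P, Theorem 3.4]). For a Moret-Bailly model $(\pi:\mathcal A\to\operatorname{Spec}\mathcal O_K,\overline{\mathcal L})$, it states that
$$\frac1d\,\widehat{\deg}\,\pi_*\overline{\mathcal L}=-\frac12h_F-\frac g4\log2\pi=-\frac h2.$$
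The archimedean norms here are the $L^2$ norms. We check that a local generator of $\pi_*\mathcal L$ at a finite place has sup norm 1. By the same theorem, every algebraic point extends to a section of some such model, and $\pi_*\mathcal L$ is independent of the model and commutes with extension of $K$. So the sup norm is at most 1. It equals 1 because a generator cannot vanish on the whole special fibre, which is reduced.

We now subtract the two identities in (6).

At a complex embedding, $L_\sigma$ is the translate of the Riemann theta bundle by a point of $A[2]\subset A[r]$. Lemma 4 gives
$$S_\sigma^2/N_\sigma^2=r^{2g}Z_{\tau_\sigma}(r^2/2).$$
This yields the formula of Theorem 1, with
$$\beta_r(A)=\frac1d\sum_p\sum_{\sigma:K\to\mathbb C_p}\log\frac{N_\sigma}{S_\sigma}\ \ge0.$$

Let $\sigma:K\to\mathbb C_p$, and let $n\ge2$ divide $r$. For $a\in A[2]$ we have $a+A[n]\subset A[r]$. So Proposition 5 gives
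$$\log\frac{N_\sigma}{S_\sigma}\le\frac{g}{n^2-1}\log\frac1{|n|_p}.$$
If $r$ is not a power of $p$, take for $n$ a prime factor of $r$ other than $p$. The bound is then zero. Otherwise $p=2$ and $r$ is a power of 2, and $n=r$ gives the bound $gb_r$. There are $d$ embeddings into $\mathbb C_2$, so $\beta_r(A)\le gb_r$.

The statement on ordinary reduction follows from the last part of Proposition 5. ∎

We will use Theorem 1 in the form
$$\Delta_r(A)=\frac1d\sum_{\sigma:K\to\mathbb C}\Phi_r(\tau_\sigma)-\beta_r(A),\qquad 
\Phi_r(\tau)=g\log r+\frac g4\log2\pi+\frac12\log\frac{Z_\tau(r^2/2)}{\sqrt{\det Y}}.\tag{7}$$

## 5. Proof of Theorem 2

### 5.1. The lower bound and its sharpness

The sublattice $\mathbb Z^g\subset\Lambda_\tau$ has covolume $(\det Y)^{-1/2}$. By (G2), $Z_\tau(t)\ge t^{-g/2}\sqrt{\det Y}$. So $\Phi_r\ge\frac g4\log(4\pi r^2)$, and (7) gives the inequality in (a).

For sharpness, let $E/\mathbb Q$ be an elliptic curve with $j(E)=2^\ell$, where $\ell\ge12$. Over $\overline{\mathbb Q}_2$, write it in Deuring's form
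$$y^2+\alpha xy+y=x^3,\qquad j=\frac{\alpha^3(\alpha^3-24)^3}{\alpha^3-27}.$$
Normalize the valuation by $v(2)=1$. If $v(\alpha)<1$, this formula gives $v(j)<12$. So $v(\alpha)\ge1$, and the discriminant $\alpha^3-27$ is a unit.

In the parameter $T=-x/y$, duplication in the formal group is
$$[2](T)=2T-\alpha T^2-7T^4+\cdots.$$
The reduction is therefore supersingular. By Newton polygons, the points of order 2 have $v(T)=1/3$, and each further division by 2 divides $v(T)$ by 4.

For the section $\theta=1$ of $\mathcal O_E(0)$, we have $\sup\|\theta\|=1$, and $\|\theta\|=|T|$ on the formal group. Hence
$$\beta_r(E)=\frac{4\log2}{3r^2}\quad\text{when $r$ is a power of 2}.$$
In particular, $\beta_r(E)=b_r$ for $r=2$. The same equality holds when $r$ is not a power of 2, since both sides vanish.

Let $\tau_E\in\mathfrak F_1$ be the period of $E$ and put $y_E=\operatorname{Im}\tau_E$. As $\ell\to\infty$ we have $y_E\to\infty$, and (3) gives
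$$Z_{\tau_E}(t)=\sum_ne^{-\pi ty_En^2}\sum_me^{-\pi t(m+n\operatorname{Re}\tau_E)^2/y_E}\sim\sqrt{y_E/t}.\tag{8}$$

Take $A=E^g$ with the product polarization. Its Gaussian sum is $Z_{\tau_E}^g$, and $\beta_r(A)=g\beta_r(E)$. Siegel reduction maximizes $\det Y$, so its reduced period matrix has $\det Y\ge y_E^g$. By (7) and (8),
$$\limsup_{\ell\to\infty}\Delta_r(E^g)\le\frac g4\log(4\pi r^2)-g\beta_r(E).$$
This completes the proof of (a).

### 5.2. The upper bound

For a symplectic lattice $\Lambda$ of rank $2g$, let $V(\Lambda)$ be the least covolume of an isotropic sublattice of rank $g$. The group $\mathrm{Sp}_{2g}(\mathbb Z)$ acts transitively on the primitive such sublattices. Hence
$$V(\Lambda_\tau)=(\det Y)^{-1/2}\quad\text{for }\tau\in\mathfrak F_g.\tag{9}$$
By (7) and (9), part (b) follows from the next proposition with $t=r^2/2$.

**Proposition 8.** *For $t\ge1$,*
$$V(\Lambda)Z_\Lambda(t)\le\Big(\frac{g+3}\pi\Big)^{g/2}\min\Big\{\Big(1+\frac{g+3}{\pi t}\Big)^{g/2},\ \frac94\big(10\log(2g)+20\big)^{2g}\Big\}.$$

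*Proof.* For a primitive sublattice $W\subset\Lambda$, let $W^\perp\subset\Lambda$ be its orthogonal for $\omega$. Since $\Lambda^*=i\Lambda$, the lattice $\Lambda/W^\perp$ is isometric to $W^*$. So $\operatorname{cov}W^\perp=\operatorname{cov}W$.

If $W$ is isotropic, then $\Lambda'=W^\perp/W$ is a symplectic lattice in the Hermitian orthogonal complement of $\mathbb CW$. Taking preimages of isotropic sublattices, and using (G1), we get
$$V(\Lambda)\le\operatorname{cov}(W)\,V(\Lambda'),\qquad Z_\Lambda\le Z_W\,Z_{\Lambda'}\,Z_{W^*}.\tag{10}$$

By Minkowski's theorem, a symplectic lattice of rank $2k$ has a primitive vector of squared length at most
$$\frac4\pi(k!)^{1/k}\le x_k^2:=\frac{2(k+1)}\pi.$$
Note that $x_k\ge1$, and that the mean of $x_1^2,\dots,x_g^2$ is $(g+3)/\pi$. Applying (10) repeatedly with $W$ of rank one gives
$$V(\Lambda)\le x_1\cdots x_g\le\big((g+3)/\pi\big)^{g/2}.\tag{11}$$

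*First bound.* Put $\psi=Z_{\mathbb Z}$. If $W$ is generated by a vector of length $x$, then
$$\operatorname{cov}(W)\,Z_W(t)\,Z_{W^*}(t)=x\,\psi(tx^2)\,\psi(t/x^2).$$
This increases with $x$, by (G2). So induction using (10) gives
$$V(\Lambda)Z_\Lambda(t)\le\prod_{k=1}^gx_k\,\psi(tx_k^2)\,\psi(t/x_k^2).$$

For $s\ge1$ we have $\psi(s)\le1+2.1e^{-\pi s}\le1+\frac1{10s}$, so $\psi(s)^4\le1+1/s$. Given $x\ge1$, take $s=\max(t/x^2,x^2/t)$. Then $1\le s\le tx^2$. Using $\psi(1/s)=\sqrt s\,\psi(s)$, we obtain
$$\psi(tx^2)^2\psi(t/x^2)^2\le\max(1,x^2/t)\,\psi(s)^4\le1+x^2/t.$$
The inequality of arithmetic and geometric means now gives the first bound.

*Second bound.* We use the reverse Minkowski theorem of Regev and Stephens-Davidowitz [RS2, Theorem 1.2]:

> If $N$ has rank $n\geq1$ and all its sublattices have covolume at least 1, then $Z_N\big(100(\log n+2)^2\big)\le3/2$.

Put $t_0=(10\log(2g)+20)^2$. By (G2), such a lattice with $n\le2g$ satisfies $Z_N(1)\le\frac32t_0^{n/2}$.

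Among all sublattices of $\Lambda$, including $0$, consider those of least covolume. Choose one of them, $W$, of least rank. It is primitive. The standard submodularity of covolumes gives
$$\operatorname{cov}(W\cap W^\perp)\operatorname{cov}(W+W^\perp)\le\operatorname{cov}(W)\operatorname{cov}(W^\perp)=\operatorname{cov}(W)^2.$$
So $W\cap W^\perp$ also has least covolume. By the choice of rank, $W$ is isotropic. Then (10) and (11) give
$$V(\Lambda)\le\operatorname{cov}(W)\,\big((g+3)/\pi\big)^{g/2}.$$

Every primitive sublattice of $\Lambda/W$ or of $W^*$ has covolume $\operatorname{cov}(W')/\operatorname{cov}(W)$ for some sublattice $W'\subset\Lambda$. This ratio is at least 1. So the reverse Minkowski theorem applies to both lattices, and their ranks add up to $2g$. By (G1) and (3),
$$Z_\Lambda(t)\le Z_\Lambda(1)\le\frac{Z_{W^*}(1)\,Z_{\Lambda/W}(1)}{\operatorname{cov}W}\le\frac{9\,t_0^{\,g}}{4\operatorname{cov}W}.$$
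Multiplying the last two inequalities gives the second bound. ∎

### 5.3. The supremum

We first show that
$$\sup_A\Delta_r(A)=\sup_{\tau\in\mathfrak F_g}\Phi_r(\tau).\tag{12}$$
The inequality $\le$ follows from (7). For the converse we use a theorem of Moret-Bailly [MB2, Théorème 1.3]:

> Let $\mathcal X$ be a smooth, geometrically irreducible variety over a number field $k$. For finitely many places $v$, fix a finite Galois extension $F_v/k_v$ and a nonempty Galois-stable open set $\Omega_v\subset\mathcal X(F_v)$. Then $\mathcal X$ has an algebraic point whose $k$-conjugates all lie in $\Omega_v$, for each of these $v$.

Take $k=\mathbb Q(\zeta_3)$, which has one archimedean place and one place above 2. Let $\mathcal X$ be the moduli space of principally polarized abelian varieties of dimension $g$ with symplectic level 3 structure. Let $\Omega_2$ be the locus of good ordinary reduction over a sufficiently large $F_2$.

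By (9), the value of $\Phi_r$ at a reduced period matrix depends only on $V(\Lambda)Z_\Lambda(r^2/2)$. This product is invariant under complex conjugation. It is also continuous on $\mathcal X(\mathbb C)$, because distorting lengths by a factor at most $1+\varepsilon$ changes $V$ by a factor at most $(1+\varepsilon)^g$.

Let $\Omega_\infty$ be the open set where this value of $\Phi_r$ exceeds $\sup_{\mathfrak F_g}\Phi_r-\varepsilon$. The theorem gives an $A$ with $\beta_r(A)=0$ and $\Delta_r(A)>\sup_{\mathfrak F_g}\Phi_r-\varepsilon$. This proves (12).

Put $D_g=\inf_{\mathfrak F_g}\det Y$ and $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. Siegel's volume formula [S] is
$$\int_{\mathfrak F_g}(\det Y)^{-g-1}dX\,dY=2\prod_{k=1}^g\xi(2k).$$
By Minkowski's volume formula, the reduced positive matrices $Y$ with $\det Y\le s$ have Euclidean volume
$$\frac2{g+1}\,s^{(g+1)/2}\prod_{k=2}^g\xi(k).$$

On $\mathfrak F_g$ we have $|X_{ij}|\le\frac12$, the matrix $Y$ is Minkowski reduced, and $\det Y\ge D_g$. Integrating over the larger region defined by these three conditions gives
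$$2\prod_{k=1}^g\xi(2k)\le\frac2{g+1}\,D_g^{-(g+1)/2}\prod_{k=2}^g\xi(k).$$
By Stirling's formula, $\log\xi(2k)-\log\xi(k)=\frac k2\log k+O(k)$. Therefore $-\log D_g\ge\frac g2\log g-O(g)$.

Since $Z_\tau\ge1$, we have $\sup_{\mathfrak F_g}\Phi_r\ge g\log r-\frac14\log D_g$. Together with (12), this proves (c). ∎

## 6. Proof of Theorem 3

The lower bound follows from Theorem 1, since $Z_\tau\ge1$.

For the upper bound, put $J(\tau)=-\int_{A_\tau}\log u$, which is nonnegative by Jensen's inequality. We use Bost's inequality ([B2]; it also follows from the main formula of [dJS1]). In our normalization it reads
$$\frac1d\sum_{\sigma:K\to\mathbb C}J(\tau_\sigma)\le h.\tag{13}$$
By Theorem 1, (13) and the concavity of the logarithm, it suffices to prove the following proposition and take $t=r^2/2$.

**Proposition 9.** *For every $\tau$ and every integer $t\ge2$,*
$$Z_\tau(t)^{2/g}\le1+\frac{25J(\tau)+60g}{gt}.$$

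*Proof.* Write $Z=Z_\tau$ and $J=J(\tau)$. As in Autissier's matrix lemma [A1], we pass through a second moment. Put
$$\delta(z)=\operatorname{dist}(z,\Lambda_\tau),\qquad\mu=\pi\int_{A_\tau}\delta^2.$$

*Step 1: $Z(s)\le e^{\mu/s}$ for all $s>0$.*

Pairing $\lambda$ with $-\lambda$ gives $\rho_s(z)\ge e^{-\pi s|z|^2}Z(s)$. By periodicity we may replace $|z|$ by $\delta(z)$. Since $\int\rho_s=s^{-g}$, Jensen's inequality gives $s^{-g}\ge e^{-s\mu}Z(s)$. By (4), this says $Z(1/s)\le e^{s\mu}$, as required.

*Step 2: $\mu\le\frac52J+6g$.*

Write $\frac12=\frac9{20}+\frac1{20}$. By (G1), (4) and Step 1,
$$\rho_{1/2}(z)\le e^{-9\pi\delta(z)^2/20}Z(1/20)\le20^g\,e^{\mu/20}\,e^{-9\pi\delta(z)^2/20}.$$
By Lemma 4, the mean of $u(z+e)$ over $e\in A_\tau[2]$ is $2^{-g}\rho_{1/2}(2z)$. The logarithm is concave, and doubling preserves Haar measure. So
$$-J\le\int\log\big(2^{-g}\rho_{1/2}\big)\le g\log10-\tfrac25\mu.$$
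The claim follows because $\frac52\log10<6$.

*Step 3: $Z(a/b)\le b^gZ(ab)$ for coprime positive integers $a,b$.*

The correlation inequality of Regev and Stephens-Davidowitz [RS1, Theorem 5.1] states that $Z_{N_1}Z_{N_2}\le Z_NZ_{N_1\cap N_2}$ for sublattices $N_1,N_2\subset N$. Apply it to $a\Lambda_\tau$ and $b\Lambda_\tau$ inside $\Lambda_\tau$, at the parameter $1/(ab)$. This gives
$$Z(a/b)\,Z(b/a)\le Z(1/(ab))\,Z(ab).$$
By (4), this reads $(a/b)^gZ(a/b)^2\le(ab)^gZ(ab)^2$, which is the claim.

*Step 4: $Z(t)^{2/g}\le1+10y$, where $y=\mu/(gt)$.*

If $y\le1$, Step 1 gives $Z(t)^{2/g}\le e^{2y}\le1+10y$.

If $y>1$, choose an integer $b\ge2$ with $b(b-1)/2\le y\le b(b+1)/2$. Put $a=tb-1$. Then $a$ is prime to $b$, $a/b<t$, and $ab\ge tb(b-\frac12)$. Since $Z$ is decreasing, Steps 3 and 1 give
$$Z(t)^{2/g}\le b^2\exp\frac{2y}{b(b-\frac12)}.$$
The right side is convex in $y$, so it is enough to compare it with $1+10y$ at the two endpoints.

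- At $y=b(b-1)/2$, it is less than $eb^2\le1+5b(b-1)$.
- At $y=b(b+1)/2$, it equals $4e^2<31$ if $b=2$, and it is at most $e^{8/5}b^2<5b^2$ if $b\ge3$. In both cases it is at most $1+5b(b+1)$.

Steps 2 and 4 together prove the proposition. ∎

It remains to prove the last assertion of Theorem 3. Take $A=E^g$ as in §5.1. Since $j(E)$ is an integer, $E$ has potentially good reduction everywhere. So
$$12h_F(E)=-\log\big((4\pi y_E)^6|\eta(\tau_E)|^{24}\big),$$
where $\eta$ is now Dedekind's function. Hence $h(A)\sim\pi gy_E/6$ as $\ell\to\infty$. By Theorem 1 and (8),
$$h_\Theta-\frac h2-g\log r=\frac g4\log\frac{12h}{\pi gr^2}-\beta_r(A)+o(1).$$
The upper bound of Theorem 3 exceeds this by at most
$$\frac g4\log\frac{50\pi}{12}+\frac g3\log2+o(1),$$
which is less than $g$ for large $\ell$. ∎

## References

[A1] P. Autissier, *Un lemme matriciel effectif*, Math. Z. 273 (2013); arXiv:1104.5644.

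[A2] P. Autissier, appendix to P. Parent, *Heights on square of modular curves*, arXiv:1606.09553.

[B1] J.-B. Bost, *Intrinsic heights of stable varieties and abelian varieties*, Duke Math. J. 82 (1996).

[B2] J.-B. Bost, *Arakelov geometry on abelian varieties*, Conference on Arithmetical Geometry, Max-Planck-Institut report, 1996.

[BL] S. Bosch and W. Lütkebohmert, *Degenerating abelian varieties*, Topology 30 (1991).

[dJS1] R. de Jong and F. Shokrieh, *Faltings height and Néron–Tate height of a theta divisor*, Compos. Math. 158 (2022).

[dJS2] R. de Jong and F. Shokrieh, *Canonical local heights and Berkovich skeleta*, arXiv:2405.17826.

[FRSS] T. Foster, J. Rabinoff, F. Shokrieh and A. Soto, *Non-Archimedean and tropical theta functions*, Math. Ann. 372 (2018).

[H] C. D. Hacon, *Singularities of pluri-theta divisors in char $p>0$*, Adv. Stud. Pure Math. 65 (2015).

[MB1] L. Moret-Bailly, *Sur l'équation fonctionnelle de la fonction thêta de Riemann*, Compos. Math. 75 (1990).

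[MB2] L. Moret-Bailly, *Groupes de Picard et problèmes de Skolem II*, Ann. Sci. École Norm. Sup. 22 (1989).

[Mu] S. Mukai, *Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves*, Nagoya Math. J. 81 (1981).

[P] F. Pazuki, *Theta height and Faltings height*, Bull. Soc. Math. France 140 (2012), 19–49. Numbering follows arXiv:0907.1458.

[RS1] O. Regev and N. Stephens-Davidowitz, *An inequality for Gaussians on lattices*, SIAM J. Discrete Math. 31 (2017); arXiv:1502.04796.

[RS2] O. Regev and N. Stephens-Davidowitz, *A reverse Minkowski theorem*, Ann. of Math. 199 (2024).

[S] C. L. Siegel, *Symplectic geometry*, Amer. J. Math. 65 (1943).
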